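\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\title[Conormal problems with rough heat capacities]{Sharp Sobolev estimates for parabolic conormal problems with rough heat capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the conormal problem for $\mu u_t-\dv(\bA\nabla u)=f$ in Reifenberg flat domains. The heat capacity $\mu$ is a doubling measure, possibly singular, of lower dimension greater than $n-2$. We prove well-posedness in $L^p((0,T),W^{1,p})$ under a Riesz potential bound on $\mu$, provided that in each small cylinder either $\bA$ is close to a constant matrix times a function of time, or $\bA$ is close to a function of time and $\mu$ is weakly close to a constant density. The second alternative contains a recent theorem of Fang and Phan. The first requires no smallness of $\mu$. For time-independent $\bA$ the potential bound is also necessary, which determines the exact range of $p$. Finally, for each $p>2$, we show that the estimate can fail when $\bA=\bA(t)$ is only measurable, even if $\mu$ has a density between two positive constants.
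\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem settings and motivations}
Let $\Omega\subset\R^n$ be a bounded domain, let $\Omega_T=\Omega\times(0,T)$, and let $\mu$ be a finite Borel measure concentrated on $\oO$. This paper concerns the problem
\begin{equation}\label{main}
\mu u_t-\dv(\bA(x,t)\nabla u)=f\quad\text{in }\Omega_T,\qquad u(\cdot,0)=u_0,
\end{equation}
with the conormal boundary condition. The measurable matrix $\bA$ is defined on $\Omega\times\R$, need not be symmetric, and satisfies
\begin{equation}\label{ell}
\bA\xi\cdot\xi\ge\nu|\xi|^2\quad(\xi\in\R^n),\qquad|\bA|\le\nu^{-1}.
\end{equation}
The datum $f$ belongs to $L^p((0,T),W^{1,p'}(\Omega)^*)$. In a $C^1$ domain, a source $\dv F$ together with the boundary condition $(\bA\nabla u+F)\cdot\vec{\mathbf n}=g$ corresponds to
\[
\langle f,\varphi\rangle=-\int_\Omega F\cdot\nabla\varphi\,dx+\int_{\partial\Omega}g\varphi\,dS.
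\]
We write $f=\dv F$ when the boundary integral is absent.

Fang and Phan \cite[Theorem 1.1]{FP} proved that \eqref{main} is well posed, with $F,g\in L^p$ and $\partial\Omega\in C^1$, when $\mu=\beta\,dx$ satisfies the Muckenhoupt condition
\begin{equation}\label{muck}
[\beta^{-1}]_{A_{1+2/n_0}}\le M_0,\qquad n_0=\max\{n,2\}.
\end{equation}
They assume that $\bA$ has small mean oscillation in $x$, and that
\begin{equation}\label{FPsmall}
\int_B|\beta-(\beta)_B|^2\beta^{-1}\,dx\le\delta^2\int_B\beta\,dx
\end{equation}
on small balls $B$, where $(\beta)_B$ is the average and $\delta$ is small. Condition \eqref{FPsmall} excludes a composite of two materials with very different heat capacities, and it admits $|x|^\alpha$ only for $\alpha$ near $0$. Our aim is to find out when it can be removed and what should replace it.

\subsection{Main results}
Fix $R_0>0$ and write $D_r(x)=\Omega\cap B_r(x)$. The domain is called \emph{$(\delta,R_0)$-flat}, in the sense of Reifenberg, if for each $y\in\partial\Omega$ and $r\le R_0$ there is a unit vector $e$ with
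\[
B_r(y)\cap\{(x-y)\cdot e>\delta r\}\subset D_r(y)\subset\{(x-y)\cdot e>-\delta r\}.
\]
Our standing assumption on $\mu$ is that, for some $M\ge1$ and $\sigma\in(0,1)$,
\begin{equation}\label{mu}
0<\mu(B_{2r}(x))\le M\mu(B_r(x)),\qquad
\mu(B_\rho(x))\le M(\rho/r)^{n-2+\sigma}\mu(B_r(x))
\end{equation}
whenever $x\in\oO$ and $0<\rho\le r\le R_0$. This is weaker than \eqref{muck}. For a measure or function $\varsigma$, let $I\varsigma(x)=\int|x-y|^{1-n}\,d\varsigma(y)$. We set
\[
[\mu]_q=\sup_{x_0\in\oO,\ r\le R_0}\frac{r^{n-1}}{\mu(B_r(x_0))}
\Big(\fint_{B_r(x_0)}\big(I(\mu|_{B_r(x_0)})\big)^q\,dx\Big)^{1/q},
\qquad p_*(\mu)=\sup\{q:[\mu]_q<\infty\}.
\]
Lemma \ref{open} shows that $p_*(\mu)>2$, and that $[\mu]_q<\infty$ exactly when $q<p_*(\mu)$.

For $z_0=(x_0,t_0)\in\oO\times\R$, the cylinder adapted to $\mu$ is
\[
Q_r(z_0)=D_r(x_0)\times\big(t_0-h(x_0,r),\,t_0+h(x_0,r)\big),\qquad h(x_0,r)=r^{2-n}\mu(B_r(x_0)).
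\]
On $Q=Q_r(z_0)$ we measure the oscillation of the coefficients in two ways:
\begin{align*}
\Theta_1(Q)&=\inf_{a,\bA_0}\fint_Q|\bA(x,t)-a(t)\bA_0|\,dxdt,\\
\Theta_2(Q)&=\fint_Q|\bA(x,t)-(\bA)_{D_r(x_0)}(t)|\,dxdt
+\sup_{|\nabla\varphi|\le1/r}\Big|\fint_{B_r(x_0)}\varphi\,d\mu-\fint_{D_r(x_0)}\varphi\,dx\Big|.
\end{align*}
The infimum runs over measurable $a:\R\to[\nu,\nu^{-1}]$ and constant matrices $\bA_0$ satisfying \eqref{ell}. Only one of these two numbers will have to be small, and which one may depend on $Q$. Accordingly, put
\[
[[\bA,\mu]]=\sup_{z_0\in\oO\times\R,\ r\le R_0}\min\{\Theta_1(Q_r(z_0)),\Theta_2(Q_r(z_0))\}.
\]
Weak solutions and the space $\W^{1,p}(\Omega_T,\mu)$ are defined in Section \ref{spaces}. For $\mu=\beta\,dx$ the weak formulation and the norm are those of \cite{FP}. We write $\bar p=\max\{p,p'\}$.

\begin{theorem}\label{T1}
Let $p\in(1,\infty)$, $\nu,\sigma\in(0,1)$ and $M,K\ge1$. There is $\delta=\delta(n,\nu,p,M,\sigma,K)>0$ with the following property. Assume \eqref{ell} and \eqref{mu}, that $\Omega$ is $(\delta,R_0)$-flat, and that
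\begin{equation}\label{hyp}
[\mu]_{\bar p}\le K,\qquad[[\bA,\mu]]\le\delta.
\end{equation}
Then for all $f\in L^p((0,T),W^{1,p'}(\Omega)^*)$ and $u_0\in W^{1,p}(\Omega)$, problem \eqref{main} has exactly one weak solution $u\in\W^{1,p}(\Omega_T,\mu)$, and
\begin{equation}\label{est}
\|u\|_{\W^{1,p}(\Omega_T,\mu)}\le N\big(T^{1/p}\|u_0\|_{W^{1,p}(\Omega)}+\|f\|_{L^p((0,T),W^{1,p'}(\Omega)^*)}\big).
\end{equation}
Here $N$ depends only on $n,\nu,p,M,\sigma,K,R_0,\Omega$ and an upper bound for $T/\mu(\oO)$.
\end{theorem}

This contains \cite[Theorem 1.1]{FP}, whose hypotheses make $\Theta_2$ small in every cylinder (Proposition \ref{contain}). On the other hand, if $\bA$ is uniformly continuous, then $\Theta_1$ is small for small $R_0$, and the oscillation of $\mu$ is unrestricted. Every $p\in(1,\infty)$ is then allowed for measurable densities between two positive constants, for $|x|^\alpha$ with $\alpha\ge-1$ and $n\ge2$, and for some singular measures. See Section \ref{examples}.

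The next theorem says that the first condition in \eqref{hyp} is necessary. The constant $\delta_0(n)$ is fixed in Section \ref{ineq}.

\begin{theorem}\label{T2}
Assume \eqref{ell} and \eqref{mu}, that $\Omega$ is $(\delta_0(n),R_0)$-flat, and that $\bA=\bA(x)$. Let $p\in(1,\infty)$. Suppose there is $N$ such that, for all bounded $F$, the $\W^{1,2}$ solution of \eqref{main} with $f=\dv F$ and $u_0=0$ satisfies
\begin{equation}\label{grad}
\|\nabla u\|_{L^p(\Omega_T)}\le N\|F\|_{L^p(\Omega_T)}.
\end{equation}
Then $[\mu]_{\bar p}<\infty$.
\end{theorem}

Since decreasing $R_0$ increases neither $M$ nor $[\mu]_q$, the two theorems give a characterization.

\begin{corollary}\label{iff}
Assume \eqref{ell} and \eqref{mu}. Let $\partial\Omega\in C^1$, and let $\bA=\bA(x)$ be continuous on $\oO$. Then \eqref{main} is uniquely solvable in $\W^{1,p}(\Omega_T,\mu)$ for all data, with the estimate \eqref{est}, if and only if
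\[
p_*(\mu)'<p<p_*(\mu).
\]
\end{corollary}

One might hope to replace the second condition in \eqref{hyp} by small oscillation of $\bA$ in $x$ alone. This is impossible.

\begin{theorem}\label{T3}
Let $n\ge2$, $p>2$, $\epsilon\in(0,1)$, $T>0$ and $\partial\Omega\in C^1$. There are a function $\beta(x)$ lying between two positive constants, a diagonal matrix $\bA(t)$ with $|\bA(t)-\mathrm{Id}|\le\epsilon$, and $f\in L^p((0,T),W^{1,p'}(\Omega)^*)$, such that the $\W^{1,2}$ solution of \eqref{main} with $\mu=\beta\,dx$ and $u_0=0$ has $\nabla u\notin L^p(\Omega_T)$.
\end{theorem}

In this example $p_*(\mu)=\infty$. By Theorem \ref{T1}, the estimate would hold if either $\beta$ or $\bA$ were replaced by a constant.

\subsection{Literature review and state of the art}
The closest results are \cite{FP} and its Dirichlet predecessor \cite{FP0}, both of which assume \eqref{FPsmall}. Our cylinders are a variant of those introduced there. The possibility of treating Reifenberg flat domains is mentioned in \cite{FP}. For the unweighted conormal theory, see \cite{BW,DK}.

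Heat capacities that depend on one variable are treated without smallness, and with time-measurable $\bA$, in \cite{DP,DPT}. Those results use the one-dimensional structure, and they are not contained in ours. For autonomous equations with a density between two positive constants, maximal regularity with data in Lebesgue spaces is proved in \cite{EMR}.

The Laplace transform in time turns the autonomous equation into a Schr\"odinger equation with potential $\lambda\mu$. For such operators, Shen \cite{S95} and Auscher and Ben Ali \cite{AB} proved gradient bounds under reverse H\"older conditions on the potential. The exponent in Remark \ref{ex}(b) is theirs, and power weights are used in \cite{S95} to show that it is sharp. Condition \eqref{mu} is modeled on Shen's conditions for measure potentials \cite{S99}. We do not claim that \eqref{mu} is necessary. Within this class, Corollary \ref{iff} gives the exact parabolic range for each individual measure.

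Counterexamples for parabolic equations with coefficients measurable in $(x,t)$ are given by Krylov \cite{K} and, for every $p\ne2$, by Dong and Li \cite{DL}. The new feature of Theorem \ref{T3} is that one coefficient depends only on $x$ and the other only on $t$.

\subsection{Main difficulties and our approaches}
Without \eqref{FPsmall}, the heat capacity cannot be frozen. We freeze only $\bA$ and keep a rough measure in the reference equation. Solutions of that equation need not be Lipschitz. However, after a change of the time variable their time derivatives are bounded, so each time slice solves an elliptic equation whose right-hand side is dominated by $\mu$. This is where $[\mu]_q$ enters.

We reach the reference equation by compactness. Strong convergence of gradients comes from the energy identity, as in \cite[Lemma 4.6]{FP}, but here the measures converge only weakly and the domains vary. We then use the level-set method of Caffarelli and Peral \cite{CP}, in the stopping-time form of Acerbi and Mingione \cite{AM}, with an $L^q$ bound in place of a Lipschitz bound as in \cite{S05}.

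\subsection{Organization of the paper}
Sections \ref{ineq} and \ref{spaces} set up the inequalities and the function spaces. Section \ref{local} contains the local estimates, and Section \ref{global} proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{sharp}. Section \ref{examples} gives examples and the comparison with \cite{FP}.

\section{Trace Inequalities and Weighted Parabolic Cylinders}\label{ineq}

From now on \eqref{mu} holds and $\Omega$ is $(\delta,R_0)$-flat with $\delta\le\delta_0(n)$. For small $\delta_0$, such a domain is a $W^{1,p}$ extension domain for every $p$ \cite{LMS,J}. In particular $C_0^\infty(\R^n)$ is dense in $W^{1,p}(\Omega)$, and Poincar\'e's inequality holds in $\Omega$. In this section the positive constants $N,\gamma$ depend only on $n,M,\sigma$, and on $q,K$ where these occur.

To \emph{normalize} a ball $B_r(x_0)$ or a cylinder $Q_r(z_0)$, with $r\le R_0$, we substitute $(x_0+rx,\,t_0+h(x_0,r)t)$ for $(x,t)$, replace $u$ by $u/r$, and rescale $\mu$ so that $\mu(B_1)=1$. This preserves the equation $\mu u_t-\dv(\bA\nabla u)=\dv F$ and all our hypotheses, with $R_0/r$ in place of $R_0$. Put $\fm=\mu+1_\Omega\,dx$. After normalization, \eqref{mu} gives
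\begin{equation}\label{growth}
N^{-1}\rho^\gamma\le\mu(B_\rho(x))\le\fm(B_\rho(x))\le N\rho^{n-2+\sigma}\qquad(x\in\oO\cap B_1,\ \rho\le1).
\end{equation}
Consequently $\fm(B_\rho(y)\cap B_1)\le N\rho^{n-2+\sigma}$ for all $y\in\R^n$ and $\rho\le4$. For $\varsigma\ge0$ supported in $\overline B_2$, we will also use
\begin{equation}\label{dyad}
I\varsigma\le N\sum_{\rho=4,2,1,\frac12,\dots}I_\rho\varsigma\quad\text{in }B_1,\qquad\text{where }I_\rho\varsigma(x)=\rho^{1-n}\varsigma(B_\rho(x)).
\end{equation}

\subsection{The potential condition}

\begin{lemma}\label{open}
We have $[\mu]_2\le N$. If $q\in(1,\infty)$ and $[\mu]_q\le K$, then $[\mu]_{q_1}\le N$ for some $q_1=q_1(n,q,M,K)>q$.
\end{lemma}

\begin{proof}
If $n=1$, then $[\mu]_q=1$ for all $q$. Let $n\ge2$. On a normalized ball, Fubini's theorem and \eqref{growth} give $\|I_\rho(\mu|_{B_1})\|_{L^2}^2\le N\rho^\sigma$. The first assertion follows from \eqref{dyad}.

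For the second, consider only dyadic cubes $P$ that meet $\oO$ and have side $\ell(P)\le R_0/(3\sqrt n)$. Put
\[
e(P)=\ell(P)^{1-n}\mu(3P),\qquad S(P_0)=\sum_{P\subset P_0}e(P)^q|P|.
\]
Let $B$ be a ball of radius $3\sqrt n\,\ell(P_0)$ centered in $P_0\cap\oO$. Then $3P_0\subset B$ and $\mu(B)\le N\mu(3P_0)$. Since $n\ge2$, summing a geometric series gives $\sum_{x\in P\subset P_0}e(P)\le NI(\mu|_B)(x)$ for $x\in P_0$. Hence
\[
S(P_0)\le N\int_B\big(I(\mu|_B)\big)^q\,dx\le N_1e(P_0)^q|P_0|.
\]
The sum of $S$ over the children of $P_0$ equals $S(P_0)-e(P_0)^q|P_0|$, so it is at most $(1-1/N_1)S(P_0)$. Let $\mathcal D_k$ be the $k$th generation below $P_0$. We iterate, and use $e(P)\le2^{k(n-1)}e(P_0)$ on $\mathcal D_k$, to get
\[
\sum_{P\in\mathcal D_k}e(P)^{q_1}|P|\le N_1\big[(1-1/N_1)2^{(n-1)(q_1-q)}\big]^ke(P_0)^{q_1}|P_0|.
\]
Choose $q_1>q$ so that the bracket is less than $1$. Now
\[
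I(\mu|_{P_0})\le Ne(P_0)+N\sum_{k\ge0}\sum_{P\in\mathcal D_k}e(P)1_{3P},
\]
and the cubes $3P$ of one generation have bounded overlap. By Minkowski's inequality, the double sum has $L^{q_1}$ norm at most $Ne(P_0)|P_0|^{1/q_1}$. To finish, cover $\oO\cap B_r(x_0)$ by boundedly many cubes $P_0$ with $\ell(P_0)$ comparable to $r$ and $3P_0\subset B_{2r}(x_0)$, and use doubling.
\end{proof}

\subsection{Trace inequalities}
For $x\in\oO$ and $r\le R_0/2$ there is a convex open set $C_r(x)\subset D_r(x)$ such that
\begin{equation}\label{core}
|C_r(x)|\ge|B_r|/4,\qquad|D_r(x)\setminus C_r(x)|\le N(n)\delta r^n.
\end{equation}
Indeed, take $B_r(x)$ if this ball lies in $\Omega$. Otherwise pick $y\in\partial\Omega\cap B_r(x)$, apply flatness in $B_{2r}(y)$, and take $B_r(x)\cap\{z:(z-y)\cdot e>2\delta r\}$.

The next lemma uses classical arguments for trace inequalities; compare \cite[Chapter 7]{AH}.

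\begin{lemma}\label{poin}
There is $s=s(n,\sigma)>2$ such that, for $x_0\in\oO$, $r\le R_0/4$, $q\in(1,\infty)$, $\varphi\in C^\infty(\R^n)$ and $c=(\varphi)_{C_r(x_0)}$,
\begin{align}
\Big(\fint_{B_r(x_0)}|\varphi-c|^s\,d\mu+\fint_{D_r(x_0)}|\varphi-c|^s\,dx\Big)^{1/s}
&\le Nr\Big(\fint_{D_{2r}(x_0)}|\nabla\varphi|^2dx\Big)^{1/2},\label{P2}\\
\fint_{B_r(x_0)}|\varphi-c|\,d\mu&\le N[\mu]_q\,r\Big(\fint_{D_{2r}(x_0)}|\nabla\varphi|^{q'}dx\Big)^{1/q'}.\label{P1}
\end{align}
\end{lemma}

\begin{proof}
Normalize the ball and put $g=|\nabla\varphi|1_{D_2(0)}$. We claim that
\begin{equation}\label{repr}
|\varphi(x)-c|\le NIg(x),\qquad x\in\oO\cap B_1.
\end{equation}
This is clear if $n=1$. For $n\ge2$ use the chain $C_1(0),C_2(0),C_1(x),C_{1/2}(x),\dots$. By \eqref{core} and the smallness of $\delta_0$, consecutive sets share a fixed fraction of their volumes. By the $L^1$ Poincar\'e inequality on convex sets, the differences of the consecutive averages of $\varphi$ add up to at most $N\sum_\rho I_\rho g(x)\le NIg(x)$. This proves \eqref{repr}.

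Integrating \eqref{repr} against $\mu$, and using Fubini's theorem and H\"older's inequality, we get \eqref{P1}. Next, the Cauchy--Schwarz inequality and \eqref{growth} give
\[
\sup I_\rho g\le N\rho^{1-n/2}\|g\|_{L^2},\qquad\|I_\rho g\|_{L^2(B_1,\fm)}\le N\rho^{\sigma/2}\|g\|_{L^2}.
\]
Thus $\|I_\rho g\|_{L^s(B_1,\fm)}\le N\rho^{\sigma/s+(1-2/s)(1-n/2)}\|g\|_{L^2}$. The exponent is positive for $s>2$ close to $2$, so \eqref{P2} follows from \eqref{dyad}.
\end{proof}

\begin{corollary}\label{three}
Normalize a ball of radius at most $R_0/4$. For $\varphi\in C_0^\infty(B_1)$ and $\epsilon\in(0,1)$,
\begin{align}
\|\varphi\|_{L^s(\fm)}&\le N\|\varphi\|_{W^{1,2}(\Omega)},\label{a}\\
\int\varphi^2\,d\fm&\le\epsilon\int_\Omega|\nabla\varphi|^2dx+N\epsilon^{-\gamma}\min\Big\{\int_\Omega\varphi^2dx,\ \int\varphi^2d\mu\Big\},\label{b}\\
\|\varphi\|_{L^1(\mu)}&\le N\|\varphi\|_{W^{1,q'}(\Omega)}\qquad\text{if }[\mu]_q\le K.\label{c}
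\end{align}
\end{corollary}

\begin{proof}
Only \eqref{b} needs an argument. Let $x\in\oO\cap B_1$ and $\rho\le1$, and let $\varsigma$ be either $\mu$ or $1_\Omega\,dx$. By \eqref{P2}, \eqref{growth} and \eqref{core},
\[
\int_{B_\rho(x)}\varphi^2d\fm\le N\rho^\sigma\int_{D_{2\rho}(x)}|\nabla\varphi|^2dx+N\rho^{-\gamma}\int_{B_\rho(x)}\varphi^2d\varsigma.
\]
Sum over a cover of $\oO\cap B_1$ whose doubled balls have bounded overlap, and choose $\rho$ with $N\rho^\sigma=\epsilon$.
\end{proof}

\subsection{Weighted parabolic cylinders}
Let $\hat Q_r(z_0)=D_{r/8}(x_0)\times\{|t-t_0|<h(x_0,r)/8\}$ and $\Lambda=(24M^4)^{1/\sigma}$.

\begin{lemma}\label{engulf}
If $\rho\le r\le R_0/\Lambda$ and $Q_\rho(z)$ meets $Q_r(z')$, then $Q_\rho(z)\subset\hat Q_{\Lambda r}(z')$. Also $|Q_{\Lambda r}(z')|\le N|Q_r(z')|$.
\end{lemma}

\begin{proof}
We have $|x-x'|<2r$, and \eqref{mu} gives
\[
h(x,\rho)\le Mh(x,r)\le M^3h(x',r)\le M^4\Lambda^{-\sigma}h(x',\Lambda r)=h(x',\Lambda r)/24.
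\]
This yields the inclusion. The volume bound follows from doubling and \eqref{core}.
\end{proof}

Hence Vitali's covering lemma holds for these cylinders. They shrink to their centers as $r\to0$, so Lebesgue's differentiation theorem holds for them too.

\section{Function Spaces and Weak Solutions}\label{spaces}

By Corollary \ref{three} and a partition of unity, restriction of smooth functions extends to bounded trace maps
\[
W^{1,2}(\Omega)\to L^2(\mu),\qquad W^{1,q'}(\Omega)\to L^1(\mu)\quad\text{if }[\mu]_q<\infty.
\]
Integrals against $\mu$ always refer to traces, and the inequalities above extend by density. By approximation, traces commute with truncations. The trace maps are injective: if $\varphi$ has zero trace, then \eqref{P1} shows that $(\varphi)_{C_r(x)}\to0$ at each Lebesgue point $x\in\Omega$ of $|\nabla\varphi|^{q'}$.

Let $[\mu]_{\bar p}<\infty$. We denote by $\W^{1,p}(\Omega_T,\mu)$ the space with norm
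\[
\|u\|_{L^p((0,T),W^{1,p}(\Omega))}+\|\mu u_t\|_{L^p((0,T),W^{1,p'}(\Omega)^*)},
\]
where $\mu u_t$ is the distributional time derivative of $u\mu$. A function $u\in L^p((0,T),W^{1,p}(\Omega))$ is a \emph{weak solution} of \eqref{main} if
\begin{equation}\label{weak}
-\int_0^T\!\!\int u\varphi_t\,d\mu dt+\int_{\Omega_T}\bA\nabla u\cdot\nabla\varphi\,dxdt
=\int_0^T\langle f,\varphi\rangle\,dt+\int u_0\varphi(\cdot,0)\,d\mu
\end{equation}
for all smooth $\varphi$ vanishing near $t=T$. The norm of $\mu u_t$ is then bounded by those of $\nabla u$ and $f$. Solutions in an open subset of $\R^{n+1}$ are defined in the same way, using test functions compactly supported in that set. Test functions need not vanish on $\partial\Omega$.

The embedding $W^{1,2}(\Omega)\subset L^2(\mu)$ is continuous, injective and dense. By \eqref{b} and a partition of unity, $\|\nabla\varphi\|_{L^2(\Omega)}+\|\varphi\|_{L^2(\mu)}$ is an equivalent norm on $W^{1,2}(\Omega)$. Lions' theorem for coercive forms on a Gelfand triple \cite[Chapter III]{Sh} therefore gives Theorem \ref{T1} for $p=2$, with no condition on $[[\bA,\mu]]$. As usual, energy identities are justified by averaging in time.

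Suppose that $u$ has data $f=\dv F$, $u_0=0$, and that
\[
-\mu w_t-\dv(\bA^T\nabla w)=\dv G,\qquad w(\cdot,T)=0,
\]
with $F,G\in L^2$. Testing each equation with the other solution gives
\begin{equation}\label{dual}
\int_{\Omega_T}G\cdot\nabla u=\int_{\Omega_T}F\cdot\nabla w.
\end{equation}

\section{Local Regularity Estimates}\label{local}

In this section $q>2$ is fixed, and constants may depend on $n,\nu,q,M,\sigma,K$.

\subsection{Gradient estimates for simple equations}
Let $H=\{x_n>-d\}$ with $d\in[0,1]$. We use two known local estimates for the conormal problem in $H$, both uniform in $d$. They follow by localization from the half-space theory in \cite{DK}. For (P), see also \cite[Proposition 4.1]{FP}.

\begin{itemize}
\item[(E)] Let $\bA_0$ be a constant matrix satisfying \eqref{ell}. If $\|v\|_{W^{1,2}(H\cap B_{1/5})}\le1$ and $|\int_H\bA_0\nabla v\cdot\nabla\varphi|\le\|\varphi\|_{W^{1,q'}(H)}$ for all $\varphi\in C_0^\infty(B_{1/5})$, then $\|\nabla v\|_{L^q(H\cap B_{1/8})}\le N$.
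\item[(P)] Let $\beta_0>0$ be constant and let $\bar\bA(t)$ satisfy \eqref{ell}. For a solution of $\beta_0v_t=\dv(\bar\bA(t)\nabla v)$ in a cylinder, the $L^q$ norm of $\nabla v$ on a compactly contained cylinder is bounded by a constant times the $L^2_tW^{1,2}_x$ norm of $v$. The constant depends only on $n,\nu,q$, the cylinders, and upper and lower bounds for $\beta_0$.
\end{itemize}

\begin{proposition}\label{frozen}
Let $\mu$ be a measure on $\overline H\cap B_1$ for which \eqref{a}--\eqref{c} hold with $H$ in place of $\Omega$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\bar\bA(t)=a(t)\bA_0$, with $a,\bA_0$ as in the definition of $\Theta_1$;
\item[(ii)] $\bar\bA(t)$ satisfies \eqref{ell}, and $\mu=|H\cap B_1|^{-1}dx$ on $H\cap B_1$.
\end{enumerate}
If $v$ solves the conormal problem for $\mu v_t=\dv(\bar\bA\nabla v)$ in $B_{2/5}\times(-1,1)$, then
\[
\|\nabla v\|_{L^q((H\cap B_{1/8})\times(-1/8,1/8))}\le N\|v\|_{L^2((-1,1),W^{1,2}(H\cap B_{2/5}))}.
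\]
\end{proposition}

\begin{proof}
Case (ii) is (P). In case (i), assume that the norm on the right is $1$. We use the bi-Lipschitz time variable $\vartheta(t)=\int_0^ta$, in which the equation reads $\mu v_t=\dv(\bA_0\nabla v)$. Put $Z_\rho=B_\rho\times(\vartheta(-\rho),\vartheta(\rho))$. All $dx$ integrals below are restricted to $H$. For small $\tau>0$ let
\[
v^\tau(\cdot,t)=\frac1\tau\int_t^{t+\tau}v(\cdot,t')\,dt',\qquad w=\partial_tv^\tau.
\]
Both functions solve the equation in $Z_{1/3}$. For a.e.\ $t$ and all $\varphi\in C_0^\infty(B_{1/3})$,
\begin{equation}\label{slice}
\int\bA_0\nabla v^\tau\cdot\nabla\varphi\,dx=-\int w\varphi\,d\mu.
\end{equation}
For $W=(\pm w-k)_+$ with $k\ge0$, and $\zeta\in C_0^\infty(Z_{1/3})$, testing with $\zeta^2W$ gives
\begin{equation}\label{cacc}
\sup_t\int\zeta^2W^2d\mu+\iint|\nabla(\zeta W)|^2dxdt\le N\iint(|\nabla\zeta|^2+|\zeta\zeta_t|)W^2\,d\fm\,dt.
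\end{equation}

\emph{Step 1: an energy bound for $w$.} Let $E(\rho)=\iint_{Z_\rho}(|\nabla w|^2dx+w^2d\fm)\,dt$, which is finite for $\rho\le1/3$. Take $1/4\le\rho<\rho'\le1/3$ and $\ell=\rho'-\rho$. Let $\chi\in C_0^\infty(Z_{\rho'})$ be a standard cutoff equal to $1$ on $Z_{(\rho+\rho')/2}$. By \eqref{cacc} and \eqref{b},
\[
E(\rho)\le N\ell^{-2}\iint\chi^2w^2d\fm\,dt\le N\epsilon\ell^{-4}E(\rho')+N\ell^{-2}\epsilon^{-\gamma}\iint\chi^2w^2d\mu dt.
\]
By \eqref{slice} with $\varphi=\chi^2w$, the last integral is at most $N\ell^{-1}E(\rho')^{1/2}$. Taking $\epsilon$ to be a small multiple of $\ell^4$, we get $E(\rho)\le\frac12E(\rho')+N\ell^{-\gamma_1}$ for some $\gamma_1>0$. The usual iteration over radii gives $E(1/4)\le N$, uniformly in $\tau$.

\emph{Step 2: boundedness of $w$.} Optimizing in \eqref{b}, and using \eqref{a}, we find $\theta<1$ with
\[
\|\varphi\|_{L^2(\fm)}\le N\|\varphi\|_{W^{1,2}}^\theta\|\varphi\|_{L^2(\mu)}^{1-\theta}.
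\]
Interpolation with \eqref{a} gives the same bound for $\|\varphi\|_{L^l(\fm)}$, with an exponent $\theta_l$ that tends to $\theta$ as $l\downarrow2$. Fix $l>2$ with $\theta_l\le2/l$. Since $\|\varphi\|_{L^2(\mu)}\le N\|\varphi\|_{W^{1,2}}$, it follows that
\begin{equation}\label{GN}
\int|\varphi|^l\,d\fm\le N\|\varphi\|_{W^{1,2}}^2\|\varphi\|_{L^2(\mu)}^{l-2}.
\end{equation}
Now we run De Giorgi's iteration. Put
\[
\rho_j=\tfrac15+\tfrac1{20}2^{-j},\qquad Y_j=\iint_{Z_{\rho_j}}\big(\pm w-k(1-2^{-j})\big)_+^2\,d\fm\,dt.
\]
From \eqref{cacc}, \eqref{GN}, and the inequalities of H\"older and Chebyshev,
\[
Y_{j+1}\le N4^jY_j\,(4^jk^{-2}Y_j)^{1-2/l}.
\]
As $Y_0\le N$, we have $Y_j\to0$ if $k$ is a large constant. Thus $|w|\le N$ in $Z_{1/5}$, almost everywhere for $d\fm\,dt$.

\emph{Step 3: the elliptic estimate.} Step 1 bounds $\partial_tv^\tau$ in $L^2_tW^{1,2}_x(Z_{1/4})$. Hence $\|v^\tau(\cdot,t)\|_{W^{1,2}(H\cap B_{1/4})}\le N$ for each time in $Z_{1/4}$. By Step 2 and \eqref{c}, for a.e.\ time in $Z_{1/5}$ the right-hand side of \eqref{slice} is bounded by $N\|\varphi\|_{W^{1,q'}(H)}$ when $\varphi\in C_0^\infty(B_{1/5})$. So (E) gives $\|\nabla v^\tau(\cdot,t)\|_{L^q(H\cap B_{1/8})}\le N$ for these times. Let $\tau\to0$.
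\end{proof}

\subsection{Approximation estimates}

\begin{proposition}\label{approx}
There is $N_0=N_0(n,\nu,q,M,\sigma,K)$ such that, for each $\epsilon>0$, the following holds for some $\delta=\delta(n,\nu,q,M,\sigma,K,\epsilon)>0$. Let $\Omega$ be $(\delta,R_0)$-flat, $[\mu]_q\le K$ and $[[\bA,\mu]]\le\delta$. Let $u\in L^2_{\rm loc}(\R,W^{1,2}(\Omega))$ solve $\mu u_t-\dv(\bA\nabla u)=\dv F$. If $Q=Q_r(z_0)$, $r\le R_0/8$, and
\[
\fint_Q\big(|\nabla u|^2+\delta^{-2}|F|^2\big)\le1,
\]
then there is a vector field $G$ on $\hat Q=\hat Q_r(z_0)$ with
\[
\int_{\hat Q}|\nabla u-G|^2\le\epsilon|Q|,\qquad\int_{\hat Q}|G|^q\le N_0|Q|.
\]
\end{proposition}

\begin{proof}
Let $(\Omega_k,\mu_k,\bA_k,F_k,u_k)$ satisfy the hypotheses with $\delta=1/k$, on normalized cylinders. By the usual contradiction argument, it suffices to find a subsequence along which $\bg_k=1_{\Omega_k}\nabla u_k$ converges in $L^2(B_{1/8}\times(-1/8,1/8))$ to a field with $L^q$ norm at most $N$. We pass to subsequences freely, and write $Y=B_{2/5}\times(-1,1)$.

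After rotations, the construction of $C_1(0)$ gives $d\in[0,1]$ and $\epsilon_k\to0$ such that
\[
B_1\cap\{x_n>-d+\epsilon_k\}\subset\Omega_k\cap B_1\subset\{x_n>-d-\epsilon_k\}.
\]
Let $H=\{x_n>-d\}$. The measures $\mu_k$ converge vaguely in $B_1$ to a measure $\mu_\infty$ on $\overline H\cap B_1$. The inequalities \eqref{a}--\eqref{c} pass to the limit for each fixed test function.

We may assume that $\Theta_1\le1/k$ for all $k$, or that $\Theta_2\le1/k$ for all $k$. In either case there are uniformly bounded matrices $\bar\bA_k(t)$ such that $\bA_k-\bar\bA_k\to0$ in $L^2(Y)$, where we extend $\bA_k$ by $\bar\bA_k$ outside $\Omega_k$. Moreover $\bar\bA_k\to\bar\bA$ weakly-$*$, and $(\mu_\infty,\bar\bA)$ satisfies (i) or (ii) of Proposition \ref{frozen}, respectively.

\emph{Step 1: compactness in $L^2$.} Let $y\in\overline{\Omega}_k$ and $B_\rho(y)\subset B_{1/2}$. Let $\psi\in C_0^\infty(B_\rho(y))$ satisfy $0\le\psi\le1$ and $\psi\ge c(n)>0$ on $B_{\rho/4}(y)$. Put
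\[
m_k^\psi(t)=\int u_k\psi\,d\mu_k\Big/\int\psi\,d\mu_k.
\]
By \eqref{P2}, doubling and \eqref{growth},
\begin{equation}\label{mean}
\int_{B_\rho(y)}|u_k-m_k^\psi|^2\,d\fm_k\le N\rho^\sigma\int_{B_{2\rho}(y)}|\bg_k|^2dx.
\end{equation}
The equation and the lower bound in \eqref{growth} show that $\partial_tm_k^\psi$ is bounded in $L^2(-1,1)$ for fixed $\psi$. First take $y=0$ and $\rho=1/2$. After subtracting a constant from $u_k$, we obtain
\[
\int_{-1}^1\int_{B_{1/2}}u_k^2\,d\fm_k\,dt\le N.
\]

Next, for small $\rho$, take a maximal $\rho/4$-separated set $\{y_i\}$ in $H\cap B_{2/5}$. Choose functions $\psi_i$ as above, centered at $y_i$, whose sum is $1$ near the closure of $H\cap B_{2/5}$. For large $k$, \eqref{mean} gives
\[
\Big\|1_{\Omega_k}\Big(u_k-\sum_im_k^{\psi_i}\psi_i\Big)\Big\|_{L^2(Y)}^2\le N\rho^\sigma.
\]
Each of the finitely many sequences $m_k^{\psi_i}$ is bounded in $W^{1,2}(-1,1)$. As $\rho$ is arbitrary, $1_{\Omega_k}u_k$ is precompact in $L^2(Y)$. Therefore
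\begin{equation}\label{conv}
1_{\Omega_k}u_k\to1_Hv,\qquad\bg_k\rightharpoonup\bg:=1_H\nabla v\qquad\text{in }L^2(Y),
\end{equation}
where $\|v\|_{L^2((-1,1),W^{1,2}(H\cap B_{2/5}))}\le N$.

\emph{Step 2: convergence of traces.} We claim that, for $\zeta\in C_0^\infty(Y)$,
\begin{equation}\label{trconv}
\iint\zeta u_k^j\,d\mu_kdt\to\iint\zeta v^j\,d\mu_\infty dt,\qquad j=1,2.
\end{equation}
Take $\chi\in C_0^\infty(Y)$ equal to $1$ on the support of $\zeta$, and $\phi_i\in C_0^\infty(Y)$ with $\phi_i\to\chi v$ in $L^2_tW^{1,2}(H)$. By \eqref{b} and \eqref{conv}, for each $\eta\in(0,1)$,
\[
\limsup_k\iint|\chi u_k-\phi_i|^2d\mu_kdt\le C\eta+N\eta^{-\gamma}\|1_H(\chi v-\phi_i)\|_{L^2}^2,
\]
with $C$ independent of $i$ and $\eta$. So the left-hand side tends to $0$ as $i\to\infty$. Also $\phi_i\to\chi v$ in $L^2(d\mu_\infty dt)$ by \eqref{a}. Finally, \eqref{trconv} holds with $\phi_i$ in place of both $u_k$ and $v$, by vague convergence. The claim follows.

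\emph{Step 3: convergence of gradients.} For a smooth field $\Phi$ compactly supported in $Y\cap(H\times\R)$, \eqref{conv} gives
\[
\iint\bar\bA_k\bg_k\cdot\Phi=-\iint u_k\dv(\bar\bA_k^T\Phi)\to-\iint v\dv(\bar\bA^T\Phi)=\iint\bar\bA\bg\cdot\Phi.
\]
On compact sets outside $\overline H\times\R$, the field $\bg_k$ vanishes for large $k$. Thus $\bA_k\bg_k\rightharpoonup\bar\bA\bg$ in $L^2(Y)$, and likewise $\bA_k^T\bg_k\rightharpoonup\bar\bA^T\bg$. Together with \eqref{trconv}, this shows that $v$ solves $\mu_\infty v_t=\dv(\bar\bA\nabla v)$ in $Y$.

For $0\le\zeta\in C_0^\infty(Y)$, the energy identity for $u_k$ is
\[
\iint\zeta\bA_k\bg_k\cdot\bg_k=\frac12\iint\zeta_tu_k^2\,d\mu_kdt-\iint u_k\bA_k\bg_k\cdot\nabla\zeta-\iint1_{\Omega_k}F_k\cdot\nabla(\zeta u_k).
\]
The last term tends to zero, and the other two terms on the right converge by \eqref{trconv} and \eqref{conv}. By the energy identity for $v$, the limit is $\iint\zeta\bar\bA\bg\cdot\bg$. Expanding the product below, we conclude that
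\[
\iint\zeta\bA_k(\bg_k-\bg)\cdot(\bg_k-\bg)\to0.
\]
By ellipticity, $\bg_k\to\bg$ in $L^2_{\rm loc}(Y)$. Proposition \ref{frozen} supplies the $L^q$ bound for $\bg$.
\end{proof}

\section{Global Estimates and Proof of Theorem \ref{T1}}\label{global}

By a dilation in time we may assume that $\mu(\oO)=1$. Doubling along chains of balls then bounds $\mu(B_{R_0/8}(x))$ from below, in terms of $M,R_0,\Omega$, for all $x\in\oO$.

Put $c(t)=\langle f(t),1\rangle$. Since $\mu\in W^{1,p'}(\Omega)^*$, the functional $f-c\mu$ lies in the same space as $f$, and it annihilates constants. By Poincar\'e's inequality and the Hahn--Banach theorem, it equals $\dv F$ with $\|F\|_{L^p}\le N\|f\|$. We subtract $u_0+\int_0^tc$ from $u$ and replace $F$ by $F+\bA\nabla u_0$. This reduces the problem to $u_0=0$ and $f=\dv F$. In that case $\int u(\cdot,t)\,d\mu=0$, so the trace and Poincar\'e inequalities give $\|u\|_{L^p}\le N\|\nabla u\|_{L^p}$. Thus \eqref{est} reduces to \eqref{grad}.

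\smallskip
\emph{The case $p>2$.} By Lemma \ref{open}, $[\mu]_q\le N$ for some $q>p$. Let $\delta$ be given by Proposition \ref{approx} for this $q$ and for an $\epsilon$ chosen below. Extend $F$ by zero to $\Omega\times\R$. Let $u$ be the $L^2$ solution for $t>0$, extended by zero for $t<0$. Then $\|\nabla u\|_{L^2(\Omega\times\R)}\le\nu^{-1}\|F\|_{L^2}$. Set
\[
U=|\nabla u|^2+\delta^{-2}|F|^2,\qquad r_j=\Lambda^{-j}R_0/8,\qquad\lambda_1=\sup_z\fint_{Q_{r_0}(z)}U,
\]
\[
\Phi(\lambda)=\int_{\{|\nabla u|^2>\lambda\}}|\nabla u|^2,\qquad\Psi(\lambda)=\int_{\{|F|^2>\delta^2\lambda\}}\delta^{-2}|F|^2.
\]

Fix $\lambda>\lambda_1$. For a.e.\ $z$ with $|\nabla u(z)|^2>\lambda$, there is a least $j\ge1$ such that the average of $U$ over $Q_{r_j}(z)$ exceeds $\lambda$. By Vitali's argument and Lemma \ref{engulf}, we can select disjoint cylinders $Q_i=Q_{r_{j_i}}(z_i)$ of this kind such that, with $Q_i^*=Q_{r_{j_i-1}}(z_i)$, the sets $\hat Q_i^*$ cover almost all of $\{|\nabla u|^2>\lambda\}$. Since $\lambda|Q_i|<\int_{Q_i}U$,
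\begin{equation}\label{sumQ}
\lambda\sum_i|Q_i|\le2\Phi(\lambda/4)+2\Psi(\lambda/4).
\end{equation}
By the minimality of $j_i$, Proposition \ref{approx} applies to $u/\sqrt\lambda$ on $Q_i^*$. It gives fields $G_i$ with
\[
\int_{\hat Q_i^*}|\nabla u-G_i|^2\le N\epsilon\lambda|Q_i|,\qquad\int_{\hat Q_i^*}|G_i|^q\le N\lambda^{q/2}|Q_i|.
\]
Let $L\ge1$. Wherever $|\nabla u|^2>L\lambda$, we have
\[
|\nabla u|^2\le4|\nabla u-G_i|^2+2^q(L\lambda)^{1-q/2}|G_i|^q.
\]
Summing over $i$ and using \eqref{sumQ}, we obtain
\[
\Phi(L\lambda)\le N_1(\epsilon+L^{1-q/2})\big(\Phi(\lambda/4)+\Psi(\lambda/4)\big),\qquad N_1=N_1(n,\nu,p,M,\sigma,K).
\]
Because $q>p$, we can choose $L$ and then $\epsilon$ so that $N_1(4L)^{p/2-1}(\epsilon+L^{1-q/2})\le1/2$. This fixes $\delta$.

Multiply by $\lambda^{p/2-2}$ and integrate over $(\lambda_1,\lambda_2)$. As $\Phi$ is bounded, the integral containing $\Phi$ on the right is finite and can be absorbed. Letting $\lambda_2\to\infty$ gives
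\[
\|\nabla u\|_{L^p}^p\le N\lambda_1^{p/2-1}\|\nabla u\|_{L^2}^2+N\|F\|_{L^p}^p.
\]
Since $\lambda_1\le N\|F\|_{L^2}^2\le N\|F\|_{L^p}^2$, this proves \eqref{grad}. Uniqueness follows from the case $p=2$.

\smallskip
\emph{The case $p<2$.} The hypotheses are unchanged when $(p,\bA(x,t))$ is replaced by $(p',\bA^T(x,T-t))$. Hence \eqref{dual} and the previous case give \eqref{grad} for $F\in L^2$. Existence for $F\in L^p$ follows by density.

To prove uniqueness, let $u$ be a weak solution with zero data, and let $\psi\in C_0^\infty(\R^{n+1})$. The previous case provides $w\in\W^{1,p'}$ with
\[
-\mu w_t-\dv(\bA^T\nabla w)=\psi\mu,\qquad w(\cdot,T)=0.
\]
Testing with $(\pm w-(T-t)\|\psi\|_\infty)_+$ shows that $w$ is bounded. Let $\eta_\tau$ be a mollifier compactly supported in $(0,\tau)$. Test the equation for $u$, in the variable $t$, with $\eta_\tau(t'-t)w(\cdot,t')$. This is allowed because $w(\cdot,t')$ is a limit, in $W^{1,p'}$ and $\mu$-a.e., of uniformly bounded smooth functions. Test the equation for $w$, in the variable $t'$, with $\eta_\tau(t'-t)u(\cdot,t)$. This is allowed because $w$ is bounded and $W^{1,p}(\Omega)\subset L^1(\mu)$.

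Integrate each identity in the remaining time variable and subtract. The terms containing $\eta_\tau'$ cancel, and the gradient terms have the same limit as $\tau\to0$. We are left with $\iint\psi u\,d\mu dt=0$. So $u$ has zero trace, and therefore $u=0$. \qed

\section{Sharpness of the Assumptions}\label{sharp}

\subsection{Proof of Theorem \ref{T2}}
By Lemma \ref{open} we may assume that $n\ge2$ and $q=\bar p>2$. In this proof, constants may depend on all the data, but not on $\lambda$, $x_0$ or the radii. By \eqref{dual}, after exchanging $\bA$ and $\bA^T$ if $p<2$, the estimate \eqref{grad} holds for $\bA^T$ with exponent $q'$. By density it holds for all $F\in L^2$.

\emph{Step 1: a resolvent estimate.} For $G\in L^2(\Omega)^n$ and $\lambda>0$, let $w\in W^{1,2}(\Omega)$ solve $\lambda\mu w-\dv(\bA^T\nabla w)=\dv G$. Then $(e^{\lambda t}-1)w$ solves the parabolic problem with $F=e^{\lambda t}G+\bA^T\nabla w$. Hence
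\[
\|e^{\lambda t}-1\|_{L^{q'}(0,T)}\|\nabla w\|_{L^{q'}}\le N\|e^{\lambda t}\|_{L^{q'}(0,T)}\|G\|_{L^{q'}}+N\|\nabla w\|_{L^{q'}}.
\]
The last norm is finite since $q'<2$, and it can be absorbed for $\lambda\ge\lambda_1$, say. By duality,
\begin{equation}\label{res}
\lambda\mu w-\dv(\bA\nabla w)=\dv G,\quad\lambda\ge\lambda_1\quad\Longrightarrow\quad\|\nabla w\|_{L^q}\le N\|G\|_{L^q}.
\end{equation}

\emph{Step 2: a solution bounded below on a ball.} All balls are now centered at $x_0\in\oO$. Let $R\le R_0/4$ be so small that $\lambda=1/h(x_0,R)\ge\lambda_1$. By \eqref{mu}, this restriction is uniform in $x_0$. Let $r=\theta R$, with $\theta<1/3$ to be chosen. Take $\eta\in C_0^\infty(B_{3r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2r}$ and $|\nabla\eta|\le N/r$. Let $w$ solve the equation in \eqref{res} with $G=-\bA\nabla\eta$. Then $z=\eta-w$ satisfies
\begin{equation}\label{zeq}
\int_\Omega\bA\nabla z\cdot\nabla\phi\,dx=\lambda\int(\eta-z)\phi\,d\mu=\lambda\int w\phi\,d\mu,\qquad\phi\in W^{1,2}(\Omega).
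\end{equation}
For $k\ge0$ take $\phi=(z-k)_+$, and put $m(k)=\mu(B_{3r}\cap\{z>k\})/\mu(B_R)$. By \eqref{P2}, the choice of $\lambda$, and \eqref{zeq},
\[
\Big(\fint_{B_R}\phi^sd\mu\Big)^{2/s}\le NR^{2-n}\Big(\int_\Omega|\nabla\phi|^2dx+\lambda\int\phi^2d\mu\Big)\le\frac N{\mu(B_R)}\int_{B_{3r}}\phi\,d\mu.
\]
H\"older's inequality now gives $(k'-k)^sm(k')\le Nm(k)^{s-1}$ for $k'>k$. Since $s>2$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} yields $m(k_0)=0$ for $k_0=Nm(0)^{(s-2)/s}$. We have $m(0)\le M(3\theta)^{n-2+\sigma}$, so we can fix $\theta$ such that $k_0\le1/2$. Then $w\ge1/2$ holds $\mu$-a.e.\ in $B_{2r}$.

\emph{Step 3: the potential bound.} By \eqref{res}, $\|\nabla z\|_{L^q}\le Nr^{n/q-1}$. So \eqref{zeq} and doubling give
\[
\int\phi\,d\mu\le N\mu(B_r)\,r^{1-n+n/q}\|\nabla\phi\|_{L^{q'}(\R^n)},\qquad0\le\phi\in C_0^\infty(B_{2r}).
\]
Take $\phi=\chi I\psi$, where $0\le\psi\in C_0^\infty(B_r)$ and $\chi\in C_0^\infty(B_{2r})$ is a standard cutoff equal to $1$ on $B_r$. Boundedness of the Riesz transforms and Young's convolution inequality give $\|\nabla\phi\|_{L^{q'}}\le N\|\psi\|_{L^{q'}}$. Since $\int\psi\,I(\mu|_{B_r})\,dx\le\int\phi\,d\mu$, we conclude that
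\[
\|I(\mu|_{B_r})\|_{L^q(B_r)}\le N\mu(B_r)\,r^{1-n+n/q}.
\]
This is the required bound for all small $r$. A finite covering then shows that $I\mu\in L^q_{\rm loc}(\R^n)$, which takes care of the remaining radii. \qed

\subsection{Proof of Theorem \ref{T3}}
The density will consist of heavy concentric annuli separated by very light regions. Over a short time, a heavy annulus keeps its temperature, while the temperature inside it relaxes to a harmonic extension. Switching $\bA$ changes the harmonic measure, and hence the temperature near the center. The next annulus lags behind this change, and a large gradient appears. We repeat this mechanism at all scales.

Let $n=2$ until the last step, and fix $0<\kappa<\min\{1,p-2\}$. The parameter $\rho>0$ will be small in terms of $\epsilon,p,\kappa$, and $\ell=\log(1/\rho)$. Constants $N$ do not depend on $\rho$. For a time-independent density between two positive constants, weak solutions obey the comparison principle and are continuous \cite{PE}. We use these two facts without further mention.

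\emph{Step 1: the density.} Let $R(x_1,x_2)=(x_2,x_1)$, and put
\[
\bA_0=\operatorname{diag}(1+\epsilon,1),\qquad\bA_1=R\bA_0R,\qquad L_i=\dv(\bA_i\nabla).
\]
Let $\omega_i$ be the $L_i$-harmonic measure of $B_1$ with pole $0$, and let $\J(\phi)=\int\phi\,d(\omega_0-\omega_1)$. Then $|\J(\phi)|\le\osc_{\partial B_1}\phi$. We have $\omega_0\ne\omega_1$. Otherwise both $x_1^2-(1+\epsilon)x_2^2$ and $x_2^2-(1+\epsilon)x_1^2$ would have $\omega_0$-integral zero, although their sum is $-\epsilon$ on $\partial B_1$.

Let $\Gamma$ be the fundamental solution of $-L_0$, and let $S=B_2\setminus\overline B_1$. The continuous function $V=\Gamma*(\omega_0-\omega_1)$ does not vanish identically on $S$. If it did, it would vanish outside $B_1$ by analyticity, and inside by the maximum principle, forcing $\omega_0=\omega_1$. Therefore one of the functions $b=1_S$ and $b=1_S+1_{S\cap\{V>0\}}$ satisfies
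\[
c_0:=\J(\Gamma*b)=\int bV\,dx\ne0.
\]
With this $b$, define
\[
\beta(x)=\rho^3+\sum_{k\in\mathbb Z}b(\rho^{-k}R^kx).
\]
Then $\rho^3\le\beta\le3$, $\beta\ge1$ on $S$, and $\beta(\rho Rx)=\beta(x)$.

Put $s_0=\min\{1,|c_0|/8\}$, and let $r\in\{3/2,2\}$. If $\beta u_t=L_0u$ in $B_r\times(t_0-s_0,t_0]$, then
\begin{equation}\label{reg}
|u_t|+|\nabla u|\le N\osc u\qquad\text{in }B_{r-1/4}\times[t_0-s_0/2,t_0].
\end{equation}
To see this, subtract a constant so that $|u|\le\osc u$. Use cutoffs $\zeta$ whose spatial gradients are supported in $S$, where $\beta\ge1$. Testing with $\zeta^2u$ and $\zeta^2u_t$ gives
\begin{align*}
\sup_t\int\zeta^2\beta u^2+\iint\zeta^2|\nabla u|^2&\le N\iint_{\operatorname{supp}\zeta}\beta u^2,\\
\sup_t\int\zeta^2|\nabla u|^2+\iint\zeta^2\beta u_t^2&\le N\iint_{\operatorname{supp}\zeta}|\nabla u|^2.
\end{align*}
Time derivatives solve the same equation. Iterating these estimates and using Poincar\'e's inequality, we bound $u,u_t,u_{tt}$ in $L^\infty_tW^{1,2}_x$ on a smaller cylinder. Since $n=2$, the equation $L_0u_t=\beta u_{tt}$ bounds $u_t$. Then $L_0u=\beta u_t$ bounds $\nabla u$, which proves \eqref{reg}.

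\emph{Step 2: the matrix.} Let $P^i_\tau$ be the Dirichlet semigroup of $\beta^{-1}L_i$ in $B_{1/\rho}$, and let $G_i$ be the Green operator of $-L_i$ there. Thus $\int_0^\infty P_\tau^i\phi\,d\tau=G_i(\beta\phi)$. In $B_{1/\rho}$ we have $0\le\beta-b\le\rho^3+2\cdot1_{B_{2\rho}}$. Also $G_i1\le N\rho^{-2}$, and $G_i1_{B_r}\le Nr^2\ell$ for $r\in\{2\rho,2\}$. Hence
\begin{equation}\label{green}
G_i\beta\le N\ell,\qquad G_0(\beta-b)\le N\rho,\qquad G_0(\rho|x|\beta)\le N\rho\ell.
\end{equation}
As $P_\tau^i1$ decreases in $\tau$, we have $\tau P_\tau^i1\le N\ell$. The semigroup property then gives $P_\tau^i1\le2e^{-\tau/(N\ell)}$. With $T_1=\ell^3$, it follows that
\[
P^i_{T_1}1\le\rho,\qquad\int_{T_1}^\infty\|P_\tau^i1\|_\infty\,d\tau\le\rho.
\]

The function $G_0b-\Gamma*b$ is $L_0$-harmonic and bounded by $N\ell$ in $B_{1/\rho}$, so its oscillation on $\overline B_1$ is at most $N\rho\ell$. Therefore
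\[
\int_0^\infty\J(P_\tau^01)\,d\tau=\J(G_0\beta)=c_0+O(\rho\ell).
\]
The integrand is bounded by $1$ in modulus. So the integral over $[2s_0,T_1]$ has modulus at least $|c_0|/2$, and there is $\tau_0\in[2s_0,T_1]$ such that
\[
\lambda:=\J(P^0_{\tau_0}1)\qquad\text{satisfies}\qquad\ell^{-4}\le|\lambda|\le1.
\]

Set $m=\lfloor\rho^{\kappa-2}\rfloor$, $T_2=T_1+\tau_0$ and $T_3=T_2/(1-m\rho^2)$. Then $T_3-T_2=m\rho^2T_3\le4\rho^\kappa\ell^3$. Put $t_j=T_2+j\rho^2T_3$ for $0\le j<m$, and define $\bA$ recursively by
\[
\bA=\bA_1\ \text{on }(0,T_1),\qquad\bA=\bA_0\ \text{on }(T_1,T_2),\qquad\bA(t_j+\rho^2t)=R\bA(t)R\quad(0<t<T_3).
\]
Since $m\rho^2<1$, this defines $\bA(t)\in\{\bA_0,\bA_1\}$ for a.e.\ $t\in(0,T_3)$.

\emph{Step 3: passing to the next scale.} Let $u$ be a bounded solution of $\beta u_t=\dv(\bA\nabla u)$ in $Z=B_{3/2}\times(T_2-s_0,T_3)$. Put
\[
J(u)=\J(u(\cdot,T_2)),\qquad u_j(x,t)=u(\rho Rx,t_j+\rho^2t).
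\]
Each $u_j$ solves the same equation in $B_{3/(2\rho)}\times(0,T_3)\supset Z$. With $\eta=\rho^{\kappa/5}$, we claim that
\begin{equation}\label{step}
|J(u_j)-\lambda J(u)|\le N\eta\osc_Zu,\qquad\osc_Zu_j\le|J(u)|+N\eta\osc_Zu.
\end{equation}

Assume that $\osc_Zu=1$. By \eqref{reg}, $\phi=u(\cdot,T_2)$ is $N$-Lipschitz in $B_{5/4}$. For $y\in\partial B_1$ let
\[
\psi(x)=1-x\cdot y+\eta^{-2}(|x|^2-1)_+^2+\eta^2.
\]
Then $\psi\ge|x-y|^2/2$. Because $\psi$ is affine in $B_1$, we also have $\dv(\bA\nabla\psi)\le N\eta^{-2}\beta$ in $B_{5/4}$. On the parabolic boundary of $B_{5/4}\times(T_2,T_3)$,
\[
|u-\phi(y)|\le N|x-y|\le N(\eta+\psi/\eta).
\]
By comparison, $|u-\phi(y)|\le N(\eta+\psi/\eta)+N\eta^{-3}(t-T_2)$ inside. Taking $x=y$ gives
\begin{equation}\label{freeze}
|u(y,t)-\phi(y)|\le N\eta\qquad(|y|=1,\ T_2\le t<T_3).
\end{equation}

Let $H_i$ be the $L_i$-harmonic function in $B_1$ with boundary values $\phi$, and let $h_i(x)=H_i(\rho Rx)$. In $B_{1/\rho}$ we have
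\[
L_1h_0=L_0h_1=0,\qquad|h_i(x)-h_i(0)|\le N\rho|x|,\qquad h_0(0)-h_1(0)=J(u).
\]
By \eqref{freeze} and comparison on $(0,T_1)$, we get $|u_j(\cdot,T_1)-h_0|\le N\eta+P^1_{T_1}1\le N\eta$. A second comparison gives
\[
|u_j(\cdot,t)-h_1-P^0_{t-T_1}(h_0-h_1)|\le N\eta\qquad(T_1<t\le T_2).
\]
For $x\in B_{7/4}$, the function $\tau\mapsto P^0_\tau(\rho|\cdot|)(x)$ is nonnegative. It is $N$-Lipschitz on $[s_0,\infty)$ by \eqref{reg}, and its integral is at most $N\rho\ell$ by \eqref{green}. So it is at most $N(\rho\ell)^{1/2}\le N\eta$ there. Consequently
\[
|u_j-h_1(0)-J(u)P^0_{t-T_1}1|\le N\eta\qquad\text{in }B_{7/4}\times[T_2-s_0,T_2].
\]
This gives the first part of \eqref{step}. It also confines the values of $u_j$ on this cylinder to an interval of length $|J(u)|+N\eta$. The total oscillation of $u_j$ is at most $1$. Comparison in $B_{7/4}\times(T_2,T_3)$ with the supersolution $16(|x|-3/2)_+^2+N(t-T_2)$ shows that, on $B_{3/2}\times(T_2,T_3)$, the values stay within $N\eta$ of that interval. This proves \eqref{step}.

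\emph{Step 4: iteration.} Call $u$ \emph{good} if $0<|\lambda|\osc_Zu\le4|J(u)|$. Since $\eta/\lambda^2\to0$ as $\rho\to0$, \eqref{step} shows that, for good $u$,
\[
|J(u_j)|\ge|\lambda|\,|J(u)|/2,\qquad\osc_Zu_j\le2|J(u)|.
\]
Thus each $u_j$ is good. Moreover, \eqref{reg} gives $|\J(u(\cdot,t))|\ge|J(u)|/2$ for $T_2-|\lambda|/N\le t\le T_2$. By Morrey's inequality, every good solution therefore satisfies
\[
\int_Z|\nabla u|^p\ge N^{-1}|\lambda|\,|J(u)|^p.
\]
The $m$ rescaled copies of $Z$ are disjoint subsets of $Z$, so $\int_Z|\nabla u|^p\ge\rho^{4-p}\sum_j\int_Z|\nabla u_j|^p$. After $k$ steps we obtain
\[
\int_Z|\nabla u|^p\ge N^{-1}|\lambda|\,|J(u)|^p\,\big[m\rho^{4-p}(|\lambda|/2)^p\big]^k.
\]
The bracket is at least $N^{-1}\rho^{2+\kappa-p}\ell^{-4p}$, which exceeds $1$ for small $\rho$. Fix such a $\rho$. Then $\nabla u\notin L^p(Z)$ for every good $u$. A good solution exists: the solution in $B_{1/\rho}\times(T_1,T_3)$ with initial value $1$ and zero lateral values has $0\le u\le1$ and $J(u)=\lambda$.

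\emph{Step 5: localization.} For $n>2$, regard this $u$ and $\beta$ as independent of $x_3,\dots,x_n$, and extend $\bA$ by the identity. Choose a smooth $\zeta$ that equals $1$ on $Z\times(-1,1)^{n-2}$, vanishes for $t\le T_1+s_0/2$, and has compact spatial support in $\{x_1^2+x_2^2<4\}$. Then $\zeta u$ is a $\W^{1,2}$ solution with zero initial value and
\[
f=\big(\beta\zeta_t+\dv(\bA\nabla\zeta)\big)u-2\dv(u\bA\nabla\zeta).
\]
As $u$ is bounded, $f$ belongs to the required space. Finally, translate and dilate so that the spatial support lies in $\Omega$ and the final time is $T$. Apart from this change of variables, $\beta$ is only multiplied by a constant. \qed

\section{Examples of Admissible Heat Capacities}\label{examples}

In this section $\partial\Omega\in C^1$ and $R_0$ is small.

\begin{remark}\label{ex}\upshape
Let $n\ge2$, and let $\mu$ satisfy the doubling condition in \eqref{mu}.

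(a) Suppose that the second inequality in \eqref{mu} holds with an exponent larger than $n-1$. Then \eqref{dyad} bounds $I(\mu|_{B_1})$ pointwise on normalized balls. So $[\mu]_q$ is bounded uniformly in $q$, and $p_*(\mu)=\infty$. This covers all densities between two positive constants, and $\operatorname{dist}(x,\partial\Omega)^\alpha$ for all $\alpha>-1$. It also covers the restriction to $\oO$ of $dx'\otimes\mu_1(dx_n)$ for any doubling measure $\mu_1$ on $\R$. Such a measure may be singular \cite{BA}.

(b) Suppose that $\mu=\beta\,dx$ and $(\fint_{D_r}\beta^l)^{1/l}\le N\fint_{D_r}\beta$ for all sets $D_r=D_r(x)$, where $l>n/2$. H\"older's inequality gives \eqref{mu}. The Hardy--Littlewood--Sobolev inequality and Lemma \ref{open} give $p_*(\mu)>nl/(n-l)$ if $l<n$, and $p_*(\mu)=\infty$ if $l\ge n$.

(c) Let $0\in\oO$ and let $\beta$ be comparable to $|x|^\alpha$, with $\alpha>-2$. Then
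\[
p_*(\mu)=\infty\quad\text{if }\alpha\ge-1,\qquad p_*(\mu)=\frac n{|\alpha|-1}\quad\text{if }-2<\alpha<-1.
\]
The lower bounds follow from (b). The upper bound follows from $I\mu(x)\ge c|x|^{1+\alpha}$ near $0$.
\end{remark}

\begin{proposition}\label{contain}
Let $\beta$ satisfy \eqref{muck}, and let $\mu=\beta1_\Omega\,dx$. Then \eqref{mu} holds with constants depending only on $n,M_0$, and $p_*(\mu)>n_0$. Suppose in addition that the smallness hypothesis of \cite[Theorem 1.1]{FP} holds with a constant $\delta'\le2^{-n-2}$, and extend $\bA$ by the identity for $t\notin(0,T)$. Then
\[
\sup_q\,[\mu]_q\le N(n,M_0),\qquad[[\bA,\mu]]\le N(n,M_0)\,\delta'.
\]
\end{proposition}

\begin{proof}
Condition \eqref{muck} implies $[\beta]_{A_2}\le M_0$. By \eqref{core}, the integrals of $\beta$ over $D_r(x)$ and $B_r(x)$ are therefore comparable, and $\mu$ is doubling. By the openness of Muckenhoupt classes, $\beta^{-1}\in A_{1+1/l}$ for some $l>n_0/2$. Hence
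\[
\Big(\fint_B\beta^l\Big)^{1/l}\le N\Big(\fint_B\beta^{-1}\Big)^{-1}\le N\fint_B\beta.
\]
Remark \ref{ex}(b) gives the first assertion for $n\ge2$. For $n=1$ only doubling is needed.

The smallness hypothesis has two parts. The first is \eqref{FPsmall} with constant $\delta'$. By the Cauchy--Schwarz inequality, it gives $\fint_B|\beta-(\beta)_B|\le\delta'(\beta)_B$, which extends by continuity to balls centered in $\oO$. This bounds the second term of $\Theta_2$ by $N\delta'$. It also gives
\[
(\beta)_{B_{r/2}(x)}\le(1+2^n\delta')(\beta)_{B_r(x)}\le\sqrt2\,(\beta)_{B_r(x)}.
\]
So Remark \ref{ex}(a) applies with the exponent $n-1/2$.

The second part bounds by $\delta'$ the mean oscillation of $\bA$ in $x$ over backward cylinders, intersected with $\Omega_T$, of radius $r$ and height $r^2(\fint_{B_r(x)}\beta^{n_0/2})^{2/n_0}$. This height is comparable to $h(x,r)$. Boundedly many such cylinders with the same base cover $Q_r(z)\cap\Omega_T$. So the first term of $\Theta_2$ is also at most $N\delta'$.
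\end{proof}

The time scale $(\int_\Omega\beta^{n_0/2})^{2/n_0}$ used in \cite{FP} is comparable to $\mu(\oO)$. Thus Theorem \ref{T1} recovers \cite[Theorem 1.1]{FP}, including the dependence of its constants. For uniformly continuous $\bA$, condition \eqref{muck} alone gives well-posedness for $p$ in a neighborhood of $[n_0',n_0]$. When $n\ge2$, letting $\alpha\downarrow-2$ in Remark \ref{ex}(c) and using Theorem \ref{T2} shows that no exponent outside $[n_0',n_0]$ works for every weight with $\beta^{-1}\in A_{1+2/n_0}$.

\end{document}
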